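\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\Prob}{\mathbf{Pr}}
\newcommand{\M}{\mathcal M}
\newcommand{\PM}{\mathcal P_{\mathcal M}}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}

\title{Tight Bounds for Oblivious Contention Resolution on Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contention resolution scheme (CRS) is \emph{oblivious} if it has no information about the probabilities with which elements are active. Fu et al.\ (SOSA 2022) proved that matroids admit no CRS with a constant guarantee that is oblivious or uses $O(1)$ samples. We determine what guarantee is possible.

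Let $m(r)\sim \ln r/\ln\ln r$ be the largest integer whose factorial is at most $r$. The best guarantee of an oblivious CRS for matroids of rank $r$ lies between $\frac1{m(r)+4}$ and $\frac1{m(r)-5}$. The scheme behind the lower bound also works online in random order. Against the almighty adversary the optimal oblivious guarantee is polynomially small: it equals $(1+o(1))/\sqrt{er}$. A single sample raises it to $\Theta(\log\log r/\log r)$. With any fixed number $s$ of samples, the optimal offline guarantee is $(s+1+o(1))\ln\ln r/\ln r$. For a fixed adversarial order we give a $(1-o(1))/\log_2 r$-selectable oblivious scheme, which is optimal up to a factor of $O(\log\log r)$.
\end{abstract}

\section{Introduction}

Contention resolution schemes (CRSs), due to Chekuri et al.~\cite{CVZ14}, turn a random set that is feasible on average into one that is always feasible, while giving every element a fair chance to survive. Their online counterparts (OCRSs), due to Feldman et al.~\cite{FSZ16}, make the decisions one element at a time. They are a standard route to prophet inequalities, posted pricing and stochastic probing. For matroids, both kinds of schemes achieve constant guarantees when they are given the distribution of the random set.

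Fu et al.~\cite{FLT22} asked what can be done without this distribution. For a single item they found the optimal oblivious OCRS, whose guarantee is $\frac1e$. For graphic and transversal matroids they ruled out any constant guarantee, even offline and even with $O(1)$ samples. Later work~\cite{FLT24,FSZ26} studied how many samples restore a constant guarantee. We study the regime of the original impossibility theorem: with no samples, or with a constant number, how does the best guarantee decay with the rank? We find the answer for offline schemes, for random arrivals and for the almighty adversary, and we come within a doubly logarithmic factor of it for a fixed adversarial order.

\subsection{Oblivious CRS and OCRS}

Let $\M$ be a matroid on a finite set $U$. We write $\x(S)=\sum_{i\in S}x_i$. The convex hull of the indicator vectors of the independent sets is~\cite{Edm70}
\[
\PM=\{\x\in[0,1]^U : \x(S)\le \rank(S)\text{ for all }S\subseteq U\}.
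\]
The random set $R(\x)$ contains each $i\in U$ independently with probability $x_i$, and its members are called \emph{active}. Loops are never active, so we assume there are none.

\begin{definition}[\cite{CVZ14,FLT22}]
A \emph{CRS} for $\M$ sees $R(\x)$ and accepts an independent subset of it, possibly using randomness. It is \emph{$c$-balanced} if, for all $\x\in\PM$ and $i\in U$, it accepts $i$ with probability at least $cx_i$. An \emph{$s$-sample} scheme knows $\M$ and receives $s$ further independent copies of $R(\x)$ in advance, but is not given $\x$. It is \emph{oblivious} if $s=0$.
\end{definition}

\begin{definition}[\cite{FSZ16,AW18}]
An \emph{OCRS} learns whether an element is active when that element arrives, and must then accept or reject it for good. It is \emph{$c$-selectable} if, for all $\x\in\PM$ and $i\in U$, it accepts $i$ with probability at least $cx_i$. We consider three ways to choose the arrival order.
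\begin{itemize}
\item In \emph{random order}, it is uniformly random.
\item The \emph{offline adversary} fixes it in advance, knowing $\x$.
\item The \emph{almighty adversary} chooses it knowing $\x$, $R(\x)$, the samples and the random bits of the scheme. The order is not announced to the scheme.
\end{itemize}
\end{definition}

An OCRS in any of these models yields a CRS with the same guarantee and the same number of samples. An OCRS against the almighty adversary works in the other two models as well.

To illustrate the difficulty, take the hat graph of~\cite{BIK07}: an edge $uv$ together with $N$ paths of length two from $u$ to $v$. Let every edge be active with probability $\frac12$, and let $uv$ arrive last. The greedy algorithm can accept $uv$ only with probability $(3/4)^N$. A scheme that knows $\x$ reserves room for $uv$, but an oblivious scheme is not told which edge needs protection. It can instead build two forests, putting an edge in the second only when it does not fit in the first. The second forest receives at most one edge of each path, so $uv$ always fits. Committing in advance to a random one of the two forests therefore accepts every active edge with probability $\frac12$. We will show that this idea, with the right number of independent sets, gives an essentially optimal CRS for general matroids.

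\subsection{Main Results}

Throughout, let
\[
m(r)=\max\{k\in\mathbb N: k!\le r\}=(1+o(1))\frac{\ln r}{\ln\ln r}.
\]
Table~\ref{tab:results} lists our results. Each entry describes the best guarantee that is achievable for all matroids of rank at most $r$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}
\toprule
Model & Oblivious & $s\ge1$ samples, $s$ fixed\\
\midrule
Offline (CRS) & $1/(m(r)\pm O(1))$ & $(s+1+o(1))/m(r)$\\
Random order & $1/(m(r)\pm O(1))$ & $\Theta(1/m(r))$\\
Offline adversary & between $\frac{1-o(1)}{\log_2 r}$ and $\frac1{m(r)-5}$ & $\Theta(1/m(r))$\\
Almighty adversary & $(1+o(1))/\sqrt{er}$ & $\Theta(1/m(r))$\\
\bottomrule
\end{tabular}
\caption{Optimal guarantees as $r\to\infty$.}
\label{tab:results}
\end{table}

Our first result, in Section~\ref{sec:crs}, determines the reciprocal of the optimal oblivious balance up to an additive constant. The scheme colors the active elements by First-Fit in random order, and accepts a random one of the first $m(r)+2$ color classes. In rank one and with two colors, this is the mixture of Greedy and Accept Second from~\cite{FLT22}. The first-order bound $(1+o(1))/m(r)$ on the balance can be extracted from the hard instance of~\cite{FLT22}. We sharpen that instance to reach $1/(m(r)-5)$. We are not aware of any earlier oblivious scheme for general matroids with an inverse polylogarithmic guarantee.

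The same scheme with about $\log_2 r$ colors is $(1-o(1))/\log_2 r$-selectable against the offline adversary, which is the online model of~\cite{FLT22}. This is the one entry of the table whose order of growth we do not determine. A gap of $\Theta(\log\log r)$ remains, and we leave it open.

Our second result, in Section~\ref{sec:almighty}, is a much stronger impossibility theorem for the almighty adversary, against which the sample-based schemes of~\cite{FLT24,FSZ26} work. No oblivious OCRS is better than $(1+o(1))/\sqrt{er}$-selectable, and greedy selection from a random $1/\sqrt r$ fraction of the elements attains this value. The hard instance hides a hat-like configuration in a projective geometry over a large field. Like all our bounds, this one is in terms of the rank; the ground set of the instance is large.

Section~\ref{sec:samples} treats a constant number of samples. One sample gives a $\frac1{4(m(r)+2)}$-selectable OCRS against the almighty adversary. In that model the first sample thus improves the reciprocal of the guarantee exponentially, while any fixed number of further samples changes it only by a constant factor. For offline schemes we also find the leading constant.

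\subsection{Further Related Works}

When $\x$ is known, the optimal guarantee for matroids is $1-\frac1e$ offline~\cite{CVZ14} and in random order~\cite{LS18}, and $\frac12$ for a known adversarial order~\cite{LS18}. Against the almighty adversary, Fu et al.~\cite{FLT24} obtained selectability $\frac14-\epsilon$ from $O(\log^4|U|)$ samples. They also observed that the instance of~\cite{FLT22} forces logarithmically many samples for any constant guarantee. Feldman et al.~\cite{FSZ26} reduced the number of samples to $O(\log r\,(\log\log r)^2)$. Dughmi et al.~\cite{DLN26} studied how many samples are needed to match the known-distribution optimum on uniform matroids. Dynamic CRSs~\cite{FKLS26} relax obliviousness in another way, by limiting how much the output changes when $\x$ changes.

First-Fit is a classical rule for online graph coloring. On the vertices of an $n$-vertex forest it uses $\Theta(\log n)$ colors in the worst order~\cite{GL88}, and $\Theta(\log n/\log\log n)$ colors in random order~\cite{BGLP24}. Our bounds for matroids have the same form. They rest on bounding the mass of a span by its rank, a step that is also central in~\cite{CVZ14,FSZ16}. Related sampling arguments for packing matroid bases appear in~\cite{Kar98}.

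\section{An Optimal Oblivious CRS for Matroids}
\label{sec:crs}

In this section $\M$ has rank at most $r$. The scheme needs only $r$ and independence tests among the elements that have arrived.

\begin{definition}
\emph{First-Fit} processes a sequence of elements and maintains independent sets $I_1,I_2,\dots$, initially empty. It gives the next element $i$ the least \emph{color} $j$ for which $I_j\cup\{i\}$ is independent, and adds $i$ to $I_j$.
\end{definition}

\begin{definition}
The \emph{Random Color} scheme with $L$ colors draws $J\in[L]$ uniformly at the start. It runs First-Fit on the active elements in order of arrival, and accepts those that receive color $J$.
\end{definition}

Section~\ref{sec:analysis} proves the first two theorems below, and Section~\ref{sec:optimality} proves the third.

\begin{theorem}\label{thm:random}
In random order, Random Color with $m(r)+2$ colors is a $\frac1{m(r)+4}$-selectable oblivious OCRS. In particular, every matroid of rank at most $r$ has a $\frac1{m(r)+4}$-balanced oblivious CRS.
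\end{theorem}

\begin{theorem}\label{thm:fixed}
Against the offline adversary, Random Color with $L$ colors is $(1-2^{1-L}r)/L$-selectable. For $L=\lceil\log_2r+\log_2\log_2r\rceil+1$ this is $(1-o(1))/\log_2r$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $r\ge 6!$ there are a graphic matroid and a transversal matroid of rank $r$ on which every $c$-balanced oblivious CRS has $c\le\frac1{m(r)-5}$.
\end{theorem}

\subsection{Analysis of Selectability}
\label{sec:analysis}

At any moment in a run of First-Fit, let $F_0=U$ and let $F_j=\spn(I_j)$ for $j\ge1$. These sets only grow during the run.

\begin{lemma}\label{lem:structure}
The following hold at all times and for all $j\ge0$.
\begin{enumerate}
\item[(a)] $F_j\supseteq F_{j+1}$. An element receives a color greater than $j$ if and only if it lies in $F_j$ just before it is processed.
\item[(b)] $F_{j+1}$ is the span of the elements of color greater than $j$.
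\item[(c)] If an element is deleted from the sequence, then $F_j$ in the new run is contained in $F_j$ at the same point of the original run.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $I_{j+1}$ was in $F_j$ when it was processed, so $F_{j+1}\subseteq F_j$. An element receives a color greater than $j$ exactly when it lies in $F_0\cap\dots\cap F_j=F_j$. This proves (a). An element of color $k>j$ lies in $F_k\subseteq F_{j+1}$, which gives (b).

We prove (c) by induction on $j$, the case $j=0$ being trivial. If (c) holds for $j$, then by (a) every element of color greater than $j$ in the new run also has color greater than $j$ in the original run. By (b), statement (c) holds for $j+1$.
\end{proof}

The next lemma bounds the sizes of the color classes. The parameter $b$ is needed only in Section~\ref{sec:samples}.

\begin{lemma}\label{lem:counts}
Let $b>0$, and let $\x\in[0,1]^U$ satisfy $\x(S)\le b\rank(S)$ for all $S\subseteq U$. Run First-Fit on $R(\x)$, and let $I_j$ denote the final color classes. For every $j\ge1$:
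\begin{enumerate}
\item[(a)] In any fixed order, the expected number of elements of color greater than $j$ is at most $b\E|I_j|$.
\item[(b)] In random order, $\E|I_j|\le rb^j/j!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Whether $i$ lies in $F_j$ just before its turn is independent of whether $i$ is active. So $i$ is active and receives a color greater than $j$ with probability at most $x_i\Prob[i\in\spn(I_j)]$. The sum over $i$ is $\E[\x(\spn(I_j))]\le b\E|I_j|$.

(b) Generate the order from independent uniform arrival times in $[0,1]$. Write $I_j(t)$ and $F_j(t)$ for the sets at time $t$, and $F_j^{-i}(t)$ for the corresponding set in the run with $i$ deleted. The latter run is independent of the arrival time of $i$ and of whether $i$ is active. By Lemma~\ref{lem:structure}(a) and (c), for $j\ge0$,
\[
\Prob[i\in I_{j+1}(t)]\le x_i\int_0^t\Prob[i\in F_j^{-i}(u)]\,du\le x_i\int_0^t\Prob[i\in F_j(u)]\,du .
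\]
Summing over $i$ gives
\[
\E|I_{j+1}(t)|\le\int_0^t\E[\x(F_j(u))]\,du\le b\int_0^t\E[\rank(F_j(u))]\,du .
\]
We have $\rank(F_0(u))\le r$, and $\rank(F_j(u))=|I_j(u)|$ for $j\ge1$. Induction now yields $\E|I_j(t)|\le r(bt)^j/j!$.
\end{proof}

\paragraph{Proof of Theorems~\ref{thm:random} and~\ref{thm:fixed}.}
Fix $\x\in\PM$ and condition on an element $i$ being active. If $i$ receives a color greater than $L$, then the run on $R(\x)\setminus\{i\}$ uses color $L$. This set is distributed as $R(\x')$, where $\x'\in\PM$ is obtained from $\x$ by setting coordinate $i$ to zero. Since $J$ is independent of the coloring,
\begin{equation}\label{eq:accept}
\Prob[i\text{ is accepted}\mid i\text{ is active}]\ge\frac{1-\E|I_L|}{L},
\end{equation}
where $I_L$ refers to the run on $R(\x')$.

In random order, put $m=m(r)$ and $L=m+2$. Since $r<(m+1)!$, Lemma~\ref{lem:counts}(b) gives $\E|I_L|\le\frac1{m+2}$. The right side of~\eqref{eq:accept} is then at least $\frac{m+1}{(m+2)^2}\ge\frac1{m+4}$.

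In a fixed order, let $n_j$ be the expected number of elements of color greater than $j$. Then $n_0\le r$, and Lemma~\ref{lem:counts}(a) says that $n_j\le n_{j-1}-n_j$. Hence $\E|I_L|\le n_{L-1}\le2^{1-L}r$, and~\eqref{eq:accept} gives the claim. \qed

\subsection{Optimality}
\label{sec:optimality}

We use the two matroids of Fu et al.~\cite{FLT22} and their indistinguishability argument. The ground set is $[N]\times[n]$, divided into \emph{blocks} $B_k=\{k\}\times[n]$. In the graphic matroid, $(k,j)$ is the edge of $K_{N,n}$ that joins left vertex $k$ to right vertex $j$. In the transversal matroid, the elements of $B_k$ are adjacent to one vertex private to that block, and to $n-1$ vertices shared by all blocks. Both matroids have the following properties.
\begin{itemize}
\item A union of $t\ge1$ blocks has rank $t+n-1$.
\item For all $k$ and $j$, the set $B_k\cup([N]\times\{j\})$ is independent.
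\end{itemize}
The argument of~\cite{FLT22} hides a block that is entirely active. We instead hide $K$ active elements inside a larger block. This raises the probability of the hidden pattern from $K^{-K}$ to $\Omega(1/K!)$.

\begin{lemma}\label{lem:planted}
Let $2\le K\le n$ and $s\ge0$. If either matroid has a $c$-balanced $s$-sample CRS, then
\[
c\le\frac1K+\frac{n-1}{KNp},\qquad\text{where}\quad p=\binom nK\left(n^{-K}\Bigl(1-\frac1n\Bigr)^{n-K}\right)^{s+1}.
\]
\end{lemma}

\begin{proof}
Averaging the independent sets above over $j$ shows that $\PM$ contains the vector that is $1$ on $B_k$ and $\frac1n$ elsewhere. Since $\PM$ is downward closed, it contains the constant vector $\y=(\frac1n,\dots,\frac1n)$. For every $S\subseteq B_k$, it also contains the vector $\x^{k,S}$ that is $1$ on $S$, $0$ on $B_k\setminus S$, and $\frac1n$ elsewhere.

Run the scheme on $\y$. Call $B_k$ \emph{lucky} if the active set and all $s$ samples meet it in one and the same set $S$ of size $K$. This has probability $p$. Conditioned on this event and on $S$, the scheme sees $s+1$ independent copies of $R(\x^{k,S})$. It therefore accepts each element of $S$ with probability at least $c$.

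So the expected number of accepted elements in lucky blocks is at least $cKNp$. It is also at most the expected rank of the union of these blocks, which is at most $Np+n-1$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:hard}.}
Take $K=m(r)-4\ge2$, $n=K^2$, $N=r-n+1$ and $s=0$. Then
\[
p=\frac1{K!}\prod_{i=0}^{K-1}\Bigl(1-\frac in\Bigr)\cdot\Bigl(1-\frac1n\Bigr)^{n-K}\ge\frac1{K!}\cdot\frac12\cdot\frac1e\ge\frac1{6K!}.
\]
Since $r\ge(K+4)!\ge10K^3K!$, we have $N\ge6K^3K!$. Lemma~\ref{lem:planted} gives $c\le\frac1K+\frac1{K^2}\le\frac1{K-1}=\frac1{m(r)-5}$. \qed

\section{Oblivious OCRSs against the Almighty Adversary}
\label{sec:almighty}

Random Color relies on the color $J$ being hidden from the adversary. When nothing is hidden, the following simple scheme turns out to be optimal.

\begin{definition}
The \emph{Sparse Greedy} scheme marks each element independently with probability $1/\sqrt r$. It accepts a marked active element whenever this preserves independence, and rejects all other elements.
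\end{definition}

Sections~\ref{sec:alm-analysis} and~\ref{sec:alm-optimality} prove the next two theorems. In both, $o(1)$ denotes a quantity that depends only on $r$ and tends to zero as $r\to\infty$.

\begin{theorem}\label{thm:sparse}
On every matroid of rank at most $r$, Sparse Greedy is $(1-o(1))/\sqrt{er}$-selectable against the almighty adversary.
\end{theorem}

\begin{theorem}\label{thm:almighty}
For every $r$ there is a linear matroid of rank $r$ on which every oblivious OCRS that is $c$-selectable against the almighty adversary has $c\le(1+o(1))/\sqrt{er}$.
\end{theorem}

\subsection{Analysis of Selectability}
\label{sec:alm-analysis}

We may assume $r\ge2$. Fix $\x\in\PM$ and $i\in U$, and let $Z$ be the set of marked active elements other than $i$. If $i$ is marked and active and $Z\cup\{i\}$ is independent, then $i$ is accepted in every order. It thus suffices to show that $Z\cup\{i\}$ is independent with probability at least $e^{-1/2}-o(1)$.

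Put $\mu=-\ln(1-1/\sqrt r)$. Make $K$ independent draws, where $K$ is Poisson with mean $\mu r$. Each draw returns $g\in U$ with probability $x_g/r$, and returns nothing with the remaining probability. Each $g$ then appears independently with probability $1-e^{-\mu x_g}$, which by concavity is at least $x_g/\sqrt r$. So we can couple $Z$ to be a subset of the drawn elements.

The element $i$ and the first $k-1$ draws span a set of rank at most $k$. The $k$-th draw falls in this set with conditional probability at most $k/r$. If this never happens, then $i$ and the drawn elements form an independent set. Therefore
\[
\Prob[Z\cup\{i\}\text{ is independent}]\ge\E\left[\prod_{k=1}^K\max\Bigl\{0,1-\frac kr\Bigr\}\right].
\]
As $r\to\infty$, the ratio $K/\sqrt r$ tends to $1$ in probability, so the product tends to $e^{-1/2}$ in probability. Since the product lies in $[0,1]$, its expectation has the same limit. This proves Theorem~\ref{thm:sparse}.

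\subsection{Optimality}
\label{sec:alm-optimality}

The proof of Theorem~\ref{thm:almighty} has three steps.
\begin{itemize}
\item We fix the random bits of the scheme, and identify a set $B$ of points that it accepts both in first position and after almost any single point. A target outside $B$ is easy to block.
\item If $B$ has density $\beta$, then a random line of mass one contains two active points that the scheme would accept together, with probability at least about $\beta^2/2$. Such a pair blocks every other point on the line.
\item We place almost $r$ lines through the target. It then survives with probability at most about $\beta e^{-r\beta^2/2}\le1/\sqrt{er}$.
\end{itemize}

Let $q$ be a prime power, and let $\M$ be the projective geometry of rank $r$ over $\mathbb F_q$. Its ground set $U$ consists of the one-dimensional subspaces of $\mathbb F_q^r$, called \emph{points}. A \emph{line} is a flat of rank two and has $q+1$ points. Any two points lie on exactly one line, and all points lie on the same number of lines.

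We need to know that the lines through a typical point look like typical lines. This is the standard expansion property of the incidence graph, and we include a proof.

\begin{lemma}\label{lem:mixing}
Let $\phi$ be a function from lines to $[-1,1]$, with average $\phi_0$. Let $\bar\phi(a)$ be its average over the lines through the point $a$. For a uniformly random point $a$, we have $\E[(\bar\phi(a)-\phi_0)^2]\le\frac1{q+1}$.
\end{lemma}

\begin{proof}
Let $u=\bar\phi-\phi_0$, which has mean zero, and put $\sigma^2=\E[u(a)^2]$. Let $\bar u(\ell)$ be the average of $u$ over the line $\ell$. Two distinct random points $a,a'$ on a random line form a uniformly random pair of distinct points. Hence $\E[u(a)u(a')]=-\sigma^2/(|U|-1)\le0$, and so $\E[\bar u(\ell)^2]\le\sigma^2/(q+1)$. For a random incident pair $(a,\ell)$, the Cauchy--Schwarz inequality gives
\[
\sigma^2=\E[u(a)(\phi(\ell)-\phi_0)]=\E[\bar u(\ell)(\phi(\ell)-\phi_0)]\le\frac{\sigma}{\sqrt{q+1}}.\qedhere
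\]
\end{proof}

We may assume that $r$ is large. Set
\[
D=\lceil r^{9/10}\rceil,\qquad N=r-1-D,\qquad \delta=r^{-4/5}.
\]
We write $o_q(1)$ for terms that tend to zero as $q\to\infty$ with $r$ fixed, uniformly over all algorithms.

\paragraph{The instance.}
Choose a uniformly random \emph{target} point $a$. Given $a$, choose independently $D$ uniformly random points $g_1,\dots,g_D$ and $N$ uniformly random lines $\ell_1,\dots,\ell_N$ through $a$. The points $a,g_1,\dots,g_D$ are always active. On each line $\ell_k$, each of the $q$ points other than $a$ is active independently with probability $1/q$. No other point is active.

With probability $1-o_q(1)$, the chosen points and lines together have rank $1+D+N=r$. In that case we call the instance \emph{valid}. The activation probabilities of a valid instance form a vector in $\PM$. Indeed, they are the marginals of the random basis that consists of $a,g_1,\dots,g_D$ and one uniformly random point from each $\ell_k\setminus\{a\}$.

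\paragraph{The adversary.}
Fixing the random bits of the scheme gives a deterministic online algorithm, which does not depend on the instance. Let $A$ be the set of points that it accepts when they arrive first and are active. For distinct points $g$ and $h$, say that $g$ \emph{blocks} $h$ if the algorithm rejects $h$ when $g$ arrives first, $h$ arrives second, and both are active. Call a line $\ell$ through $a$ \emph{closing} if $\ell\setminus\{a\}$ contains distinct active points $g,h$ such that $g\in A$ and $g$ does not block $h$.

The adversary follows the first rule that applies, and presents the remaining points in any order.
\begin{enumerate}
\item If $a\notin A$, it begins with $a$.
\item If some $g_k$ blocks $a$, it begins with $g_k,a$.
\item If some $\ell_k$ is closing, with points $g,h$ as above, it begins with $g,h,a$.
\end{enumerate}
In all three cases $a$ is rejected. In the third case this is because $g$ and $h$ are accepted and span $a$.

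\begin{lemma}\label{lem:survive}
Let $\psi(y)=1-(1+y)e^{-y}$. For every deterministic algorithm, the probability that none of the three rules applies is at most
\[
e^{-\delta D}+\max_{0\le\beta\le1}\beta\exp\bigl(-N(\psi(\beta)-\beta\delta)\bigr)+o_q(1).
\]
\end{lemma}

\begin{proof}
Let $B$ be the set of points of $A$ that are blocked by at most $\delta|U|$ points, and let $\beta=|B|/|U|$. If $a\notin A$, the first rule applies. If $a\in A\setminus B$, the second rule applies except with probability $(1-\delta)^D\le e^{-\delta D}$. It remains to bound the probability that $a\in B$ and no $\ell_k$ is closing.

Call an ordered pair $(g,h)$ of distinct points \emph{bad} if $h\in B$ and $g$ blocks $h$. For a line $\ell$, let $\beta(\ell)$ be the fraction of its points that lie in $B$. Let $\gamma(\ell)$ be the fraction of its ordered pairs of distinct points that are bad. For a uniformly random line,
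\[
\E[\beta(\ell)]=\beta,\qquad \E[\gamma(\ell)]\le\beta\delta+o_q(1).
\]

Fix a line $\ell$ through $a$, and activate each point of $\ell\setminus\{a\}$ with probability $1/q$. The number of active points of $B$ on $\ell\setminus\{a\}$ is binomial, and its distribution is within total variation distance $O(1/q)$ of the Poisson distribution with mean $\beta(\ell)$. It is therefore at least two with probability at least $\psi(\beta(\ell))-O(1/q)$. The expected number of bad pairs of active points on $\ell\setminus\{a\}$ is at most $\gamma(\ell)+O(1/q)$. If two active points lie in $B$ and there is no such bad pair, the line is closing. Hence $\ell$ is closing with probability at least $\phi(\ell)-O(1/q)$, where
\[
\phi(\ell)=\psi(\beta(\ell))-\gamma(\ell)\in[-1,1].
\]

The function $\psi$ is convex on $[0,1]$, because $\psi''(y)=(1-y)e^{-y}$. By Jensen's inequality, the average of $\phi$ is at least $\psi(\beta)-\beta\delta-o_q(1)$. Let $f(a)$ be the probability that a uniformly random line through $a$ is closing. By Lemma~\ref{lem:mixing} and Chebyshev's inequality,
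\[
f(a)\ge\psi(\beta)-\beta\delta-o_q(1)
\]
for all but an $o_q(1)$ fraction of the points $a$. Given $a$, the $N$ lines are independent, so none is closing with probability $(1-f(a))^N\le e^{-Nf(a)}$. Averaging this over $a\in B$ and multiplying by $\beta$ completes the proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:almighty}.}
A $c$-selectable scheme accepts the target with probability at least $c$ in every valid instance. Averaging over the instance and the random bits shows that $c$ is at most the bound in Lemma~\ref{lem:survive}, up to another $o_q(1)$. Choose $q$ so large that the $o_q(1)$ terms total at most $1/r$. We also have $e^{-\delta D}\le\exp(-r^{1/10})=o(1/\sqrt r)$.

To bound the maximum over $\beta$, we use $\psi(\beta)\ge\frac12\beta^2e^{-\beta}$ and $N=(1-o(1))r$.
\begin{itemize}
\item If $\beta>r^{-1/4}$, then $\psi(\beta)-\beta\delta\ge\beta^2/6$ for large $r$. The expression is then $e^{-\Omega(\sqrt r)}$.
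\item If $\beta\le r^{-1/4}$, then $N\beta\delta\le r^{-1/20}$. The expression is then at most $(1+o(1))\beta e^{-\lambda\beta^2/2}$, where $\lambda=N\exp(-r^{-1/4})=(1-o(1))r$. The maximum of $\beta e^{-\lambda\beta^2/2}$ over $\beta\ge0$ is $1/\sqrt{e\lambda}$.
\end{itemize}
Thus $c\le(1+o(1))/\sqrt{er}$. \qed

\section{Schemes with a Constant Number of Samples}
\label{sec:samples}

The next two theorems together give the last column of Table~\ref{tab:results}.

\begin{theorem}\label{thm:one}
Every matroid of rank at most $r$ has a one-sample OCRS that is $\frac1{4(m(r)+2)}$-selectable against the almighty adversary.
\end{theorem}

\begin{theorem}\label{thm:many}
For fixed $s\ge0$, the best balance that $s$-sample CRSs achieve on all matroids of rank at most $r$ is $(s+1+o(1))\ln\ln r/\ln r$.
\end{theorem}

\subsection{One Sample against the Almighty Adversary}

We run First-Fit on the sample, stop it at a random time, and use the resulting chain of flats in the selection rule of Feldman et al.~\cite{FSZ16}. Randomizing the construction of such a chain is an idea of~\cite{FLT24,FSZ26}. Combining sampled and real elements into a single instance follows Azar et al.~\cite{AKW14}.

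\paragraph{The scheme.}
Let $m=m(r)$ and $T=2(m+2)$. Draw $\tau\in[T]$ uniformly, and give each element $g$ an independent uniform label $t_g\in[0,1]$. Run First-Fit, in increasing order of labels, on the elements of the sample whose label is at most $(\tau-1)/T$. Let $F_0\supseteq F_1\supseteq\cdots$ be the resulting flats. The \emph{level} of $g$ is the largest $j$ with $g\in F_j$. Call $g$ \emph{eligible} if $(\tau-1)/T<t_g\le\tau/T$.

The scheme accepts only active eligible elements. Such an element, of level $j$, is accepted if it is not spanned by $F_{j+1}$ together with the elements of level $j$ accepted earlier. All accepted elements of higher level lie in $F_{j+1}$, so downward induction on $j$ shows that the output is independent.

\paragraph{Proof of Theorem~\ref{thm:one}.}
Fix an element $i$, and condition on it being active and eligible. Given any value of $\tau$, it is eligible with probability $1/T$, so $\tau$ remains uniform.

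Define a set $H\subseteq U\setminus\{i\}$ as follows. An element $g$ with $t_g\le(\tau-1)/T$ belongs to $H$ if it is in the sample. An element with a larger label belongs to $H$ if it is active. Given $\tau$ and the labels, $H$ is distributed as $R(\x)\setminus\{i\}$. Hence $H$, $\tau$ and the labels of the elements other than $i$ are mutually independent.

Run First-Fit on $H$ in increasing order of labels. Let $F_j(t)$ denote the flats after all labels up to $t$ have been processed, and let $h(t)=\max\{j:i\in F_j(t)\}$. This is a nondecreasing, integer-valued function that is independent of $\tau$. Since $i$ is eligible, its sample copy was not used by the scheme. So the flats of the scheme are the sets $F_j((\tau-1)/T)$, and the level of $i$ is $j=h((\tau-1)/T)$.

Every other active eligible element of level $j$ belongs to $H$ and has label at most $\tau/T$. By Lemma~\ref{lem:structure}, it receives a color greater than $j$ and so lies in $F_{j+1}(\tau/T)$. Consequently, if some arrival order makes the scheme reject $i$, then $i\in F_{j+1}(\tau/T)$. In other words, $h(\tau/T)>h((\tau-1)/T)$.

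At most $h(1)$ values of $\tau$ have this property. The event $h(1)\ge j$ requires color $j$ to be used, so Lemma~\ref{lem:counts}(b) and $r<(m+1)!$ give
\[
\E[h(1)]\le\sum_{j\ge1}\min\Bigl\{1,\frac r{j!}\Bigr\}\le m+1+\sum_{k\ge1}\frac1{(m+2)^k}\le m+2 .
\]
Thus, with conditional probability at least $\frac12$, the element $i$ is accepted in every order. The selectability is at least $\frac1{2T}$. \qed

\subsection{The Leading Constant for Offline Schemes}

We first need a scheme for a known vector that may lie outside the polytope. The duality argument is that of Chekuri et al.~\cite{CVZ14}.

\begin{lemma}\label{lem:known}
Let $\z\in[0,1]^U$ satisfy $\z(S)\le b\rank(S)$ for all $S\subseteq U$. There is a randomized rule, depending on $\z$, that selects an independent subset of $R(\z)$ containing each $i$ with probability at least $z_i/(1+b)$.
\end{lemma}

\begin{proof}
For $S\subseteq U$, run First-Fit on $R(\z)\cap S$. The first color class is a basis of this set. Lemma~\ref{lem:counts}(a) with $j=1$ therefore gives
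\[
\z(S)\le(1+b)\E[\rank(R(\z)\cap S)].
\]
For weights $w_i\ge0$, the heaviest independent subset of $R(\z)$ has weight $\int_0^\infty\rank(R(\z)\cap\{i:w_i>\theta\})\,d\theta$. Its expected weight is thus at least $\sum_iw_iz_i/(1+b)$. The vectors of selection probabilities of all randomized rules form a polytope. By the separating hyperplane theorem, one of them dominates $\z/(1+b)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:many}.}
Fix $\epsilon\in(0,1)$. Put $t=s+1$ and $L=\lceil(1+\epsilon)\ln r/\ln\ln r\rceil$, so that $rt^L/L!\to0$.

Let $k_i$ be the number of the $t$ observed sets, namely the active set and the samples, that contain $i$. Let $G$ be the event that $\sum_{i\in S}k_i\le L\rank(S)$ for all $S\subseteq U$. By symmetry among the $t$ sets, conditioned on the counts, the active set is distributed as $R(\z)$ with $z_i=k_i/t$. If $G$ holds, the scheme applies Lemma~\ref{lem:known} to $\z$ with $b=L/t$. Otherwise it accepts nothing. Then
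\[
\Prob[i\text{ is accepted}]\ge\frac{\E[\mathbf 1_G\,k_i/t]}{1+L/t}=\frac{\Prob[G\text{ holds and }i\text{ is active}]}{1+L/t}.
\]

Now condition on $i$ being active. Replace every element by $t$ parallel copies, one for each observed set, and discard the copy of $i$ that corresponds to the active set. The remaining copies are present independently, and their probabilities satisfy the hypothesis of Lemma~\ref{lem:counts} with $b=t$. With probability at least $1-rt^L/L!$, First-Fit in random order therefore partitions the present copies into at most $L-1$ independent sets. One more set covers the discarded copy, and then $G$ holds. The balance is thus at least $(1-o(1))/(1+L/t)$, which is $(1-o(1))\frac{t\ln\ln r}{(1+\epsilon)\ln r}$.

For the converse, use Lemma~\ref{lem:planted} with $n=K$, which is the calculation in~\cite{FLT22,FLT24}. Take $K=\lfloor(1-\epsilon)\ln r/(t\ln\ln r)\rfloor$ and $N=r-K+1$. Then $1/p=K^{Kt}\le r^{1-\epsilon}$ for large $r$, so
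\[
c\le\frac1K+O(r^{-\epsilon})=(1+o(1))\frac{t\ln\ln r}{(1-\epsilon)\ln r}.
\]
Letting $\epsilon\to0$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AW18}
M.~Adamczyk and M.~W{\l}odarczyk.
Random order contention resolution schemes.
In \emph{FOCS}, 2018.

\bibitem{AKW14}
P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information.
In \emph{SODA}, 2014.

\bibitem{BIK07}
M.~Babaioff, N.~Immorlica, and R.~Kleinberg.
Matroids, secretary problems, and online mechanisms.
In \emph{SODA}, 2007.

\bibitem{BGLP24}
B.~Bosek, G.~Gutowski, M.~Laso\'n, and J.~Przyby{\l}o.
First-Fit coloring of forests in random arrival model.
In \emph{MFCS}, 2024.

\bibitem{CVZ14}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6), 2014.

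\bibitem{DLN26}
S.~Dughmi, V.~Livanos, and P.~Nuti.
Optimal contention resolution from samples.
arXiv:2611.08673, 2026.

\bibitem{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, 1970.

\bibitem{FKLS26}
M.~Feldman, G.~Kehne, R.~Levin, and S.~Sarkar.
Dynamic contention resolution schemes.
arXiv:2609.21993, 2026.

\bibitem{FSZ16}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, 2016.

\bibitem{FSZ26}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Nearly tight sample complexity for matroid online contention resolution.
In \emph{SODA}, 2026. arXiv:2507.09507.

\bibitem{FLT22}
H.~Fu, P.~Lu, Z.~G. Tang, A.~Turkieltaub, H.~Wu, J.~Wu, and Q.~Zhang.
Oblivious online contention resolution schemes.
In \emph{SOSA}, 2022. arXiv:2111.10607.

\bibitem{FLT24}
H.~Fu, P.~Lu, Z.~G. Tang, H.~Wu, J.~Wu, and Q.~Zhang.
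Sample-based matroid prophet inequalities.
In \emph{EC}, 2024. arXiv:2406.12799.

\bibitem{GL88}
A.~Gy\'arf\'as and J.~Lehel.
On-line and first fit colorings of graphs.
\emph{Journal of Graph Theory}, 12(2), 1988.

\bibitem{Kar98}
D.~R. Karger.
Random sampling and greedy sparsification for matroid optimization problems.
\emph{Mathematical Programming}, 82, 1998.

\bibitem{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
In \emph{ESA}, 2018.

\end{thebibliography}

\end{document}
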